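\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\SU}{\mathrm{SU}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf\LARGE Completeness of Symmetry Enhancements\\[2mm] in Heterotic Strings from 7d to 4d}\\[8mm]
{\bf Abstract}
\end{center}
Lists of gauge groups for heterotic strings with 16 supercharges are built by moving between points of maximal enhancement one root at a time, and then deleting nodes. Both steps have been assumed to be exhaustive. We decide both questions for all six heterotic components in 7d, and for the Narain component in 6d, 5d and 4d. The moves connect all points of maximal enhancement, except that $\SU(2)^{20}/\Z_2^8$ is isolated in 6d. Deleting nodes misses exactly four gauge groups, all in 7d and dual to M-theory on $T^4/\Z_n$. Three of them are absent from the heterotic classification. The proofs use no computer enumeration.

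\tableofcontents

\section{Introduction}

With 16 supercharges, asking which gauge groups string theory can produce becomes a question about lattices. For the heterotic string on $T^d$ the relevant lattice is that of Narain \cite{Narain}. In seven dimensions there are five more components, the $\Z_m$-triples of \cite{deBoer}, with momentum lattices of lower rank. Fraiman and Parra De Freitas \cite{FP1} tabulated the gauge groups of all six using the exploration algorithm of \cite{Font}. One starts at a point of maximal enhancement, removes a simple root, adds another root, and iterates. Groups of lower rank are then read off by deleting nodes.

The completeness of these tables rests on two assumptions made in \cite{FP1}. The first is that every point of maximal enhancement can be reached in this way. The second is that every gauge group is a breaking of a maximal one, apart from $\SU(2)^{16}/\Z_2^5$.

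For $d=1,2$ the output of the algorithm was checked against independent classifications \cite{Font}. For $d=4$ the gauge groups were identified in \cite{FP3} with subdiagrams of Niemeier lattices. This settles the second assumption there, and the list was reported to agree with the exploration of \cite{FP2}. For $d=3$ the root systems of the Narain component are the ADE configurations on K3 surfaces, for which there is a criterion of Shimada \cite{Shimada} and a computer enumeration \cite{GPP}. None of these works proves that the points are connected for $d\ge3$, and the lack of an argument is pointed out again in \cite{FP4}. For $d=5,6$ we know of no result on either assumption.

In this paper we decide both questions for $3\le d\le6$. In 7d the first assumption is true in each of the six components. The second is false as stated: there are exactly four groups of non-maximal rank which cannot be enhanced. They are the familiar groups of M-theory on $T^4/\Z_n$ with $n=2,3,4,6$ (see e.g.\ \cite{KSTY}), and the new content is that there are no others. In the Narain component both assumptions hold without exception in 5d and 4d. In 6d the first one fails for precisely one gauge group.

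The main tool is strong approximation, which for $d\ge3$ makes the existence of a move independent of the embedding. In 7d this leaves a problem about short weights, which we solve by hand. In 5d and 4d it transfers the question to $\II_{25,1}$ and $\II_{26,2}$. There we use Conway's chamber \cite{CS} and the Borcherds form \cite{B95}. Studying a sublattice through a face of the former is an idea of Borcherds \cite{B87}, and restricting the latter to force the existence of roots is an idea of \cite{BKPS}.

Section \ref{s:basic} sets up the problem, and Section \ref{s:local} reduces it to conditions at each prime. The 7d results are proved in Section \ref{s:7d} and those in lower dimensions in Section \ref{s:lower}. The case analysis needed in 7d is given in Appendix \ref{app}.

\section{Basic constructions with momentum lattices}\label{s:basic}

Here we phrase the two assumptions in terms of lattices, first for the Narain component and then for the triples.

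\subsection{Loci and moves}

Let $\Gamma_d=\II_{16+d,d}$. By a \emph{weight lattice} we mean an even positive definite lattice $M$ whose roots, the vectors of norm 2, span a sublattice $L$ of finite index. We write $r$ for its rank and $H=M/L$. A primitive embedding $M\subset\Gamma_d$ will be called a \emph{locus}. At a generic point of it the gauge group is $G\times \mathrm U(1)^{16+d-r}$, where $G$ has root lattice $L$ and fundamental group $H$ \cite{FP1}. Loci with $r=16+d$ are the points of maximal enhancement.

The \emph{support} of $h\in H$ is the set of simple roots which appear in it with non-integer coefficient. A subdiagram of $L$ defines a primitive weight lattice in $M$, whose fundamental group consists of the $h$ supported on the subdiagram. Every primitive weight lattice in $M$ is of this form for some choice of simple roots.

An \emph{enhancement} of $M$ is a weight lattice of rank $r+1$ containing $M$ primitively. A locus of non-maximal rank with no enhancement inside $\Gamma_d$ is a \emph{dead end}. Two points of maximal enhancement differ by a \emph{move} if they are enhancements of the same locus. This is the elementary step of the exploration algorithm.

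We will use the base point
\begin{equation}
B_d=2E_8+D_d\,,\qquad 3\le d\le6\,,\qquad D_3=A_3\,,
\end{equation}
whose embedding is unique up to automorphisms of $\Gamma_d$. Indeed, the complement of $B_d$, with its sign reversed, has the discriminant form of $D_d$. Adjoining the vector class gives an odd unimodular lattice of rank $d$, hence $\Z^d$, so the complement is $D_d(-1)$. All automorphisms of the discriminant form are induced by those of $D_d$, so the gluing is unique.

\subsection{Frozen singularities}\label{ss:frozen}

The momentum lattice $\Lambda_m$ of the $\Z_m$-triple is the complement in $\Gamma_3$ of the primitive root lattice
\begin{equation}
F=0\,,\quad 2D_4\,,\quad 2E_6\,,\quad 2E_7\,,\quad 2E_8\,,\quad 2E_8\qquad\text{for } m=1,\dots,6\,.
\end{equation}
We take as physical input the rule of \cite{FP1} for the gauge bosons. They correspond to the vectors of $\Lambda_m$ of norm 2, and to the vectors $mt$ with $t\in\Lambda_m^*$ and $t^2=2/m$.

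Let $\gamma\notin F$ be a root of $\Gamma_3$ with $F+\Z\gamma$ positive definite. Its projection $x$ on $F$ has norm less than 2. So either $x=0$, or $m=2,3,4$ and $x$ is a minimal weight of one factor, of norm $2-2/m$. The projection of $\gamma$ on $\Lambda_m$ then has norm $2$ or $2/m$. Conversely, let $t\in\Lambda_m^*$ have norm $2/m$. It is glued to a class of $F^*/F$ of norm $2-2/m$ modulo 2. Such a class is non-trivial on exactly one factor, so $t$ is the projection of a root.

The two sets of enhancement hyperplanes therefore coincide. Loci of the triple are the loci $M\subset\Gamma_3$ containing $F$, and its moves are those which keep $F$. This is the freezing map of \cite{FP1} in the form that we need.

\section{Symmetry enhancement one prime at a time}\label{s:local}

We now show that both the existence of a locus and the existence of its enhancements can be tested modulo primes.

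\subsection{The embedding criterion}

Put $Q(x)=x^2/2$. For a prime $p$, the quadratic space $M/pM$ splits as $U^k\oplus W\oplus S$. Here $U$ is the hyperbolic plane, $W$ is anisotropic of dimension $a\le2$, and $S$ is the space of vectors in the radical with $Q=0$, of dimension $\rho$. We define
\begin{equation}
\delta_p(M)=r-k=\tfrac12(r+a+\rho)\,.
\end{equation}
Let $\ell_p(M)$ be the number of generators of the $p$-part of $M^*/M$. Then $\ell_p(M)=\rho$, except that $\ell_2(M)=\rho+1$ when $p=2$ and $a=1$. The latter happens exactly when $M^*/M$ has an element of order 2 with non-integer norm.

The following is a local form of Nikulin's criterion \cite[Thm.\ 1.12.2]{Nik}.

\begin{prop}\label{p:emb}
Let $n_+-n_-\in8\Z$, $n_++n_-=2n$ and $r\le n_+$. Then $M$ embeds primitively in some even unimodular lattice of signature $(n_+,n_-)$ if and only if $\delta_p(M)\le n$ for all $p$.
\end{prop}

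\begin{proof}
Over $\Z_p$ such a lattice is $U^n$. By Hensel's lemma, $M\otimes\Z_p$ embeds primitively in it if and only if $M/pM$ embeds in $U^n$ over $\F_p$. By Witt's theorem this means $k+a+\rho\le n$. If it holds for all $p$, the Hasse--Minkowski theorem gives a rational embedding, which is primitive at almost all primes. At each remaining prime we replace the completion of the host lattice by an isometric one containing $M\otimes\Z_p$ primitively.
\end{proof}

We call $M$ \emph{admissible} for $T^d$ if $r\le16+d$ and $\delta_p(M)\le8+d$ for all $p$. These are the lattices which occur as loci. In particular, a weight lattice of rank 19 is admissible for $T^3$ if
\begin{equation}\label{suff}
\ell_p(M)\le2\ \text{ for odd }p\,,\qquad\text{and either}\quad\ell_2(M)=1\quad\text{or}\quad\ell_2(M)=3,\ a=1\,.
\end{equation}

Let $\mu_p$ be the dimension of the image of $H$ in $L^*/(L+pL^*)$. The radical of $L/pL$ consists of the vectors $py\in L$ with $y\in L^*$. We can choose $\mu_p$ of them dual to $\mu_p$ elements of $H$, and these pairs raise the rank of the bilinear form by $2\mu_p$. Hence
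\begin{equation}\label{len}
\ell_p(M)\le\ell_p(L)-2\mu_p\,.
\end{equation}
If $Q$ vanishes on these $py$, the pairs add $\mu_p$ hyperbolic planes.

\subsection{Extending a given embedding}

Admissibility of $M'\supset M$ only says that some embedding of $M$ extends to $M'$. To follow the algorithm we need the given embedding to extend, and this is where $d\ge3$ enters.

\begin{prop}\label{p:ext}
Let $d\ge3$ and let $M\subset\Gamma_d$ be a locus of non-maximal rank. Let $x\in M^*$ and let $c>x^2$ be an even integer. Suppose that for each $p$ there is $\gamma_p\in\Gamma_d\otimes\Z_p$ of norm $c$ whose projection on $M$ is $x$. Then there is such a vector $\gamma\in\Gamma_d$, and $M+\Z\gamma$ is primitive at every $p$ at which $M\otimes\Z_p+\Z_p\gamma_p$ is primitive.

Moreover, a primitive $\gamma_p$ exists whenever the abstract lattice $M+\Z\gamma$ has $\delta_p\le8+d$. Hence every admissible enhancement of $M$ is realized inside $\Gamma_d$, on the given embedding of $M$.
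\end{prop}

\begin{proof}
The lattice $T=M^\perp$ is indefinite of rank at least $d+1\ge4$. The vectors $t_p=\gamma_p-x$ solve $t^2=c-x^2>0$ in $T\otimes\Q_p$. Let $P$ be the set of primes which divide $2\det M$ or at which $c-x^2$ is not a unit. Outside $P$ the $t_p$ are integral.

Strong approximation holds for indefinite forms in four or more variables \cite[Ch.\ 9, Thm.\ 1.5]{Cassels}. It gives a rational solution $t$ which is integral outside $P$ and as close as we like to $t_p$ for $p\in P$. Then $\gamma=x+t$ lies in $\Gamma_d$, and we may assume $\gamma\equiv\gamma_p$ modulo $p$ for $p\in P$. Outside $P$ the determinant of $M+\Z\gamma$ is a unit, so primitivity is automatic.

If $\delta_p(M+\Z\gamma)\le8+d$, this lattice embeds in $\Gamma_d$ modulo $p$. By Witt's theorem the embedding can be made to agree with the given one on $M/pM$. The equations which fix $Q(\gamma)$ and the products of $\gamma$ with $M$ then have linearly independent gradients. Hensel's lemma gives $\gamma_p$.
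\end{proof}

It follows that a sequence of moves between abstract admissible lattices can be carried out starting from any point of the initial type. To prove connectivity it is thus enough to join every admissible lattice of maximal rank to $B_d$.

\subsection{Short weights in 7d}\label{ss:tests}

Let now $M\subset\Gamma_3$ with $r\le18$. A \emph{short weight} is a vector $x\in M^*$ with $x^2<2$. It defines the weight lattice $M[x]=M+\Z\gamma$, where $\gamma$ is a root with projection $x$. We say that $x$ is \emph{good} at $p$ if $\delta_p(M[x])\le11$, and \emph{fair} at $p$ if a root $\gamma_p$ exists, primitive or not. Good implies fair.

If $x$ is fair at every prime, the saturation of $M+\Z\gamma$ is an enhancement $M'\subset\Gamma_3$. The order of $H'$ divides $|H|\,[M':M[x]]$, and this index involves only primes at which $x$ is not good.

Call $p$ \emph{critical} if $\delta_p(M)=11$, so that $\rho=22-r-a\ge2$. A critical prime is \emph{soft} if $a=2$ and \emph{hard} otherwise. For a hard prime,
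\begin{equation}\label{hard}
\ell_p(M)\ge21-r\ge3\quad(p\text{ odd})\,,\qquad\ell_2(M)=22-r\ge4\quad(p=2)\,.
\end{equation}
The map $y\mapsto py$ identifies $S$ with the group $S_p$ of $y\in M^*/M$ such that $py=0$ and, if $p=2$, $y^2\in\Z$. We have four tests.

\begin{itemize}
\item[(T0)] If $p$ is not critical, every $x$ is good at $p$. Adding a vector raises $\delta_p$ by at most one.
\item[(T1)] If $x\cdot y\notin\Z$ for some $y\in S_p$, then $x$ is good at $p$. The vectors $py$ and $\gamma$ give a new hyperbolic plane.
\item[(T2)] If $p$ is soft, the order of $x$ in $M^*/M$ is prime to $p$, and $1-x^2/2$ is a $p$-adic unit, then $x$ is good at $p$. Here $\gamma-x$ is orthogonal to $M$, and together with $W$ it spans a ternary space containing a hyperbolic plane.
\item[(T3)] If $p$ is odd and soft, and $L^*/L$ has no element of order $p^2$, then every $x$ is fair at $p$.
\end{itemize}
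To see (T3), note that (T1) applies unless $x\in M\otimes\Z_p$. In that case we need $T\otimes\Z_p$ to represent $2-x^2$. It has the form $T_0\oplus T_1(p)$ with both $T_i$ unimodular of rank at least 2. Each $T_i$ represents all units, so every non-zero $p$-adic integer is represented.

\section{Classification of gauge groups in 7d}\label{s:7d}

We are now in a position to settle both assumptions in the six components.

\subsection{Dead ends}\label{ss:dead}

Let $\mathcal G_i\subset\SU(2)$ be the finite group associated to the $i$-th component of $L$, of rank $r_i$. Every locus in $\Gamma_3$ is realized by $(-2)$-curves on a projective K3 surface. Miyaoka's inequality \cite{Miyaoka} (see also \cite{Roulleau}) then gives
\begin{equation}
e(L)=\sum_i\Big(r_i+1-\frac1{|\mathcal G_i|}\Big)\le24\,.
\end{equation}
Deleting a node of valence $b$ from a component with group $\mathcal G$ leaves $b$ pieces with groups $\mathcal G'_j$. It lowers $e$ by $2-b+\sum_j|\mathcal G'_j|^{-1}-|\mathcal G|^{-1}$. This is positive for $b\le2$ since $|\mathcal G'_j|<|\mathcal G|$, and it equals $3/|\mathcal G|$ for $b=3$. So the four diagrams
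\begin{equation}\label{kum}
16A_1\,,\qquad9A_2\,,\qquad4A_3+6A_1\,,\qquad A_5+4A_2+5A_1\,,
\end{equation}
which have $e=24$, are never proper subdiagrams of a locus.

These are the singularities of $T^4/\Z_n$ for $n=2,3,4,6$. Any K3 surface containing one of them is the resolution of such a quotient, and this determines $M$ \cite{NikK,Bertin,Roulleau}. The gauge groups are
\begin{equation}\label{four}
\frac{\SU(2)^{16}}{\Z_2^5}\,,\quad\frac{\SU(3)^9}{\Z_3^3}\,,\quad\frac{\SU(4)^4\times\SU(2)^6}{\Z_4\times\Z_2^2}\,,\quad\frac{\SU(6)\times\SU(3)^4\times\SU(2)^5}{\Z_6}\,.
\end{equation}
The converse is the hard part. We prove it in Appendix \ref{app}, in a form which also controls the fundamental group.

\begin{prop}\label{p:short}
Let $M\subset\Gamma_3$ be a locus with $r\le18$ whose diagram is not in \eqref{kum}.
\begin{itemize}
\item[(a)] $M$ has an enhancement $M'\subset\Gamma_3$.
\item[(b)] If $|H|$ is odd, $M'$ can be chosen with $|H'|$ dividing $|H|$. If $|H|$ is even and $L$ is not $4D_4+A_1$ or $4D_4+2A_1$, it can be chosen with the $2$-part of $|H'|$ dividing $|H|$.
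\item[(c)] If $H=0$, $r=18$ and $L\ne2E_8+A_2$, there is a short weight with $x^2\ge1$ which is good at every prime.
\end{itemize}
\end{prop}

None of the diagrams \eqref{kum} contains a $D_4$, so none occurs in a triple with $m\ge2$. We obtain our first result.

\begin{prop}\label{p:dead}
The dead ends of the 7d Narain component are exactly the loci with gauge group in \eqref{four}. The $\Z_m$-triples with $m\ge2$ have no dead ends. Every other locus, in each of the six components, can be enhanced to maximal rank.
\end{prop}

For the last statement we iterate (a), noting that a diagram in \eqref{kum} might be reached along the way and must be avoided. This is done as follows. If $M$ is properly contained in a locus $K$ of type \eqref{kum}, it is contained in a locus $K_0$ obtained by deleting one node of $K$. Deleting a node which lies in the support of the fundamental group of $K$ lowers its order, and every node lies in this support.\footnote{The generators are the affine functions on $\F_2^4$ and on $\F_3^2$ in the first two cases. In the third they are $(1111;111111)$, $(2200;001111)$ and $(2020;110011)$, and in the last $(1;1111;11111)$.} For $16A_1$, the lattice $K_0$ is $15A_1$ with $H=\Z_2^4$. For $9A_2$ it has $H=\Z_3^2$. For $4A_3+6A_1$ and $A_5+4A_2+5A_1$ the order of $H$ is at most $8$ and $3$ respectively.

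Now apply (b) to $K_0$. In the last three cases $K_0$ has rank 17, and we must exclude that its enhancement is again in \eqref{kum}. Its order $|H'|$ divides $9$ for $9A_2$, and has $2$-part at most $8$ for $4A_3+6A_1$. For $A_5+4A_2+5A_1$ it divides $3$ if $|H|$ is odd. If instead $H=\Z_2$, the deleted node is an even node of $A_5$ or lies in an $A_2$, and we return to this case below. Since $15A_1$, and the other $K_0$, fit in only one diagram of \eqref{kum} of the next rank, the enhancement is not in \eqref{kum}. For $15A_1$ we continue with (b), which keeps the $2$-part of $|H|$ at $16$; the fifteen orthogonal roots exclude the three diagrams of rank 18. In the other cases one more application of (a) gives rank 19.

There remain $K_0=A_5+3A_2+6A_1$ and $K_0=A_3+4A_2+6A_1$ with $H=\Z_2$. In both there are at least three $A_1$ factors in the support of $H$, and there are $A_2$ factors outside it. Take $x=\omega+\omega'+\omega''$, the sum of the fundamental weights of two such $A_1$'s and of an end node of one $A_2$. It has norm $5/3$ and passes (T1) at $2$ and $3$, and no other prime is critical. So $K_0[x]$ is an enhancement of rank 18 with a $D_5$ factor, and (a) takes it to rank 19.

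Thus the census of \cite{FP1} has to be supplemented by the last three groups in \eqref{four}, and node deletion misses nothing else.

\subsection{Maximal enhancements}\label{ss:conn}

We turn to the first assumption. The strategy is to remove the fundamental group and then to lower the determinant.

\begin{prop}\label{p:conn}
In each of the six 7d components, any two points of maximal enhancement are joined by a finite sequence of moves, up to an automorphism of the momentum lattice.
\end{prop}

\begin{proof}
Let $M\supset F$ have rank 19, and choose simple roots so that $F$ is a subdiagram. We will reach $B_3$ without deleting a node of $F$. This suffices: the two components of $F$ must lie in different $E_8$'s of $B_3$, where they fit in only one way. So the pair $F\subset B_3$ is unique up to automorphisms of $\Gamma_3$, and those which preserve $F$ act on $\Lambda_m$.

\emph{Step 1: making $H$ trivial.} If $|H|$ is even, take $h\in H$ of order 2. Its support is not contained in $F$, because $F$ is primitive. Deleting a node of the support outside $F$ lowers the 2-part of $|H|$. By Proposition \ref{p:short}(b) we can return to rank 19 without raising it, unless the diagram left over is $4D_4+2A_1$.

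That case can be avoided. It requires $F=0$ or $2D_4$. The support of $h$ has at least eight nodes, since $M$ has no roots outside $L$, and at most two of them lie in each $D_4$ of $F$. This leaves at least four choices of node. At most three of them are bad, as one sees from the only possible diagrams: $4D_4+3A_1$, $4D_4+A_2+A_1$, $4D_4+A_3$, $3D_4+D_5+2A_1$ and $3D_4+D_6+A_1$.

Once $|H|$ is odd, the same move lowers $|H|$ until it is 1. From now on $M=L$.

\emph{Step 2: factors of type $A$.} A factor $A_n$ contains no node of $F$. Delete an end node and call the result $L_0$, so that $\det L=\frac{n+1}{n}\det L_0$. If $L_0=2E_8+A_2$ we move to $B_3$. Otherwise Proposition \ref{p:short}(c) gives a move to the root lattice $L_0[x]$, of determinant $(2-x^2)\det L_0<\det L$.

\emph{Step 3: factors of type $D$ and $E$ only.} We use $\ell_2(L)\le3$, and check admissibility with \eqref{suff}.

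(i) If there is a factor $D_n$ with $6\le n\le10$, we replace it as follows, with the common subdiagram written below:
\begin{equation}
\begin{array}{ccccc}
D_6\to E_6&D_7\to E_7&D_8\to E_8&D_9\to E_8+A_1&D_{10}\to E_8+A_2\\
D_5&D_6&D_7&D_7+A_1&D_7+A_2
\end{array}
\end{equation}
For even $n$ the result has $\ell_2=1$, and for odd $n$ it has $a=1$ at $p=2$. When $n=6$ or $10$ the other factors have rank 13 or 9 and none is of type $A$, so at most one is $E_6$. Hence $\ell_3\le2$ in all cases. The determinant decreases.

(ii) Otherwise, if there is a factor $D_n$ with $n\ge11$, then $L$ lies on one of the paths
\begin{equation}
\begin{gathered}
D_{15}+D_4\to D_{14}+D_5\to D_{13}+E_6\to D_{12}+E_7\to D_{11}+E_8\to B_3\,,\\
D_{19}\to E_8+A_{11}\to B_3\,.
\end{gathered}
\end{equation}
The last three moves pass through $D_7+A_3+E_8$, $D_7+A_{11}$ and $E_8+A_7+A_3$. The second path only occurs for $F=0$.

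(iii) Otherwise all factors belong to the chain $D_4\subset D_5\subset E_6\subset E_7\subset E_8$. Four factors would give $\ell_2\ge5$, so there are three, and at most one is $D_4$. One factor is disjoint from $F$. Delete a node from it to leave a factor of type $A$, and move the smaller of the other two one step up the chain. Then keep shortening the $A$ factor and moving the other two up, until $B_3$ is reached.

Each intermediate lattice is $X+X'+A_n$ with $X,X'\in\{D_5,E_6,E_7,E_8\}$. It has $\ell_3\le2$, since $2E_6$ comes with $A_7$. If $\ell_2=3$, it contains $E_7$ or equals $2D_5+A_9$, so $a=1$.

In Steps 2 and 3 we either lower the determinant or arrive at $B_3$, so the process ends at $B_3$.
\end{proof}

\section{Lower dimensions}\label{s:lower}

Proposition \ref{p:emb} only sees the rank of the host lattice. For $r\le16+d$ we may therefore replace $\Gamma_4$, $\Gamma_5$ and $\Gamma_6$ by the Niemeier lattices, $\II_{25,1}$ and $\II_{26,2}$ respectively. By Proposition \ref{p:ext}, enhancements and moves found in the new host are also present in the Narain lattice.

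\begin{prop}\label{p:lower}
The Narain components for $d=4,5,6$ have no dead ends. For $d=5,6$, any two points of maximal enhancement are joined by moves, up to T-duality. For $d=4$ the same is true of the points whose gauge group is not $\SU(2)^{20}/\Z_2^8$, and no move connects this group to any other.
\end{prop}

\subsection{6d and the Niemeier lattices}

The admissible lattices are the subdiagrams of rank at most 20 of the 23 Niemeier lattices with roots. This, and the resulting absence of dead ends, is due to \cite{FP3}. The rank 20 subdiagrams of one Niemeier lattice $N$ are joined to each other by exchanging nodes one at a time.

Suppose that $N$ has a rank 19 subdiagram which is admissible for $T^3$. By Proposition \ref{p:conn} it is joined to $B_3$. Adding an $A_1$ to every lattice on this path joins the subdiagrams of $N$ to $B_3+A_1$, and hence to $B_4$. Table \ref{t:N} gives such a subdiagram for 21 of the lattices.

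\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|}\hline
Subdiagram&Niemeier root systems\\\hline
$2A_6+A_4+A_3$&$D_{24}$, $D_{16}E_8$, $E_8^3$, $A_{24}$, $D_{12}^2$, $A_{17}E_7$, $D_{10}E_7^2$, $A_{15}D_9$,\\
&$D_8^3$, $A_{12}^2$, $A_{11}D_7E_6$, $A_8^3$, $A_7^2D_5^2$, $A_6^4$\\
$2D_5+A_5+A_4$&$E_6^4$, $D_6^4$\\
$A_5+2A_4+2A_3$&$A_9^2D_6$, $A_5^4D_4$\\
$4A_4+A_3$&$A_4^6$\\
$6A_3+A_1$&$A_3^8$\\
$4D_4+3A_1$&$D_4^6$\\\hline
\end{tabular}
\caption{Subdiagrams of Niemeier lattices which occur in 7d.}\label{t:N}
\end{table}

All entries satisfy \eqref{suff}. In the first three rows every class of prime order in $L^*/L$ has a representative of norm less than 4, so $H=0$. In the last three the glue codes of $N$ are $\Z_5^3$, $\Z_4^4$ and $\Z_2^6$ \cite[Ch.\ 16]{CS}. Keeping the elements supported on the subdiagram gives $\mu_5\ge1$, $\mu_2\ge2$ and $\mu_2\ge4$, and we apply \eqref{len}. In the last two rows $a=1$ at $p=2$, because the sum of the fundamental weights of the $A_1$'s is not in $M$.

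The lattice $A_2^{12}$ shares the subdiagram $8A_2+3A_1$ with $A_5^4D_4$. In both, $H$ is a two-dimensional ternary code of length 8 with all non-zero weights equal to 6. Such a code is unique, since each point of $\mathbb P^1(\F_3)$ must occur twice as a column. So $A_2^{12}$ is joined to the others as well.

There remains $A_1^{24}$, whose rank 20 subdiagrams give $\SU(2)^{20}/\Z_2^8$. A neighbor of such a point contains the subdiagram $19A_1$. In any connected Dynkin diagram other than $A_1$, at most three quarters of the nodes are mutually orthogonal. So the other Niemeier diagrams contain at most $18A_1$, and the neighbor is again a subdiagram of $A_1^{24}$.

This does not contradict the agreement of lists reported in \cite{FP3}. It shows that this one group has to be supplied by some means other than the move.

\subsection{5d and the Conway chamber}

In the two remaining cases connectivity follows from a local property of the enhancement hyperplanes.

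\begin{lem}\label{l:ind}
Let $\mathcal F$ be a family of primitive weight lattices in a host lattice, containing $0$. Suppose that:
\begin{itemize}
\item[(i)] if $M\subsetneq X$ are in $\mathcal F$, then $X$ contains an enhancement of $M$ in $\mathcal F$;
\item[(ii)] every $M\in\mathcal F$ of rank less than $n$ has an enhancement in $\mathcal F$;
\item[(iii)] if $M$ has rank at most $n-2$, any two of these enhancements are joined by a chain in which consecutive members have a common enhancement in $\mathcal F$, possibly after acting with automorphisms that preserve $\mathcal F$ and fix $M$.
\end{itemize}
Then the members of $\mathcal F$ of rank $n$ are connected by moves, up to isomorphism.
\end{lem}

\begin{proof}
We show by descending induction on the rank of $M$ that the rank $n$ members containing $M$ are connected. For rank $n-1$ this is the definition of a move. Otherwise each of them contains an enhancement of $M$, and those containing a given enhancement are connected by induction. Consecutive enhancements in a chain lie in a common member of rank $n$, by (ii) and (iii). Taking $M=0$ gives the claim.
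\end{proof}

The reflection group of $\II_{25,1}$ has a chamber $C$ in hyperbolic 25-space whose walls are labeled by the points of the Leech lattice \cite[Ch.\ 27]{CS}. That lattice has covering radius $\sqrt2$ \cite[Ch.\ 23]{CS}. Hence the closure of $C$ meets the sphere at infinity only in the Weyl vector and the deep holes, a countable set.

Let $\mathcal F$ be the family of weight lattices orthogonal to faces of $C$. Every primitive weight lattice is Weyl conjugate to one of them, and (i) is clear. If $M\in\mathcal F$ has rank $r\le20$, the closure of its face in the Klein model is a compact convex body of dimension $25-r\ge5$.

The boundary of this body is a sphere. It consists of a locally finite family of facets, together with countably many points at infinity. Removing those points leaves the sphere non-empty and connected. So facets exist, and any two are joined by a chain in which consecutive ones meet. The simple roots vanishing at a meeting point form a finite Dynkin diagram, which provides a common enhancement. This gives (ii) and (iii) with $n=21$, and proves Proposition \ref{p:lower} for $d=5$.

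\subsection{4d and the Borcherds form}

Let $\mathcal F$ consist of all primitive weight lattices in $\II_{26,2}$, and take $M\in\mathcal F$ with $r\le21$. The negative planes orthogonal to $M$ form a Hermitian domain $\mathcal D_M$ of dimension $26-r\ge5$. The automorphisms of $\II_{26,2}$ which fix $M$ pointwise and preserve $\mathcal D_M$ form an arithmetic group. Let $X$ be the quotient.

There is a modular form of weight 12 for $\II_{26,2}$ whose divisor is the sum of the root hyperplanes \cite{B95}. Divide it by the linear forms of the positive roots of $M$ and restrict to $\mathcal D_M$. The result is a non-zero modular form of weight 12 plus the number of these roots \cite{BKPS}. It vanishes exactly on the hyperplanes of those roots $\gamma\notin M$ for which $M+\Z\gamma$ is positive definite. These are the domains of the enhancements of $M$.

The Baily--Borel compactification $\overline X$ is a normal projective variety whose boundary has dimension at most one \cite{BB}. A power of our form is a section of an ample line bundle on it. Its zero set $Z$ is then a non-empty divisor, no component of which lies in the boundary. This proves (ii).

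Now intersect $\overline X$ with two general very ample divisors. We get an irreducible normal projective variety $Y$ of dimension at least 3, which avoids the boundary and meets every component of $Z$. The ample divisor $Z\cap Y$ is connected \cite[III.7.9]{Hart}, so $Z\cap X$ is connected.

When two components meet in $X$, suitable translates of the two enhancements are orthogonal to the same negative plane. They then span a positive definite lattice, whose saturation is a common enhancement. This proves (iii) with $n=22$, and completes the proof of Proposition \ref{p:lower}.

\section{Conclusions}

We have shown that the exploration algorithm reaches every point of maximal enhancement in the six heterotic components in 7d, and in the Narain component in 5d and 4d. In 6d it has exactly one inaccessible gauge group. In this range of theories, deleting nodes gives all non-maximal enhancements apart from the four groups in \eqref{four}.

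The proofs also make each step of the algorithm finite. Up to isomorphism, every enhancement of $M$ is an overlattice of $M[x]$ for one of finitely many short weights $x$. By Proposition \ref{p:ext} it is realized exactly when it is admissible, so no bound on winding or momentum numbers is needed.

Our results concern the moves themselves, and we have not recomputed any tables. The totals of 5845 algebras in \cite{FP1} and 5836 configurations in \cite{GPP} differ, and we have not located the difference. Nothing above depends on either number. We have also left aside the components of reduced rank below seven dimensions, where it would be interesting to apply the arguments of Section \ref{s:lower} to other host lattices.

\appendix
\section{Existence of short weights}\label{app}

Here we prove Proposition \ref{p:short}. By Section \ref{ss:dead}, no subdiagram of $L$ is in \eqref{kum}. We sort the cases according to which primes are hard.

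\subsection{Notation and supports}\label{a:supp}

The components of $L$ are called factors, and a \emph{$p$-factor} is one with determinant divisible by $p$. For odd $p$ there are $\ell_p(L)$ of them. We write $\omega$ for the fundamental weight of an end node of $A_n$, of norm $n/(n+1)$, and $\omega_j$ for the $j$-th fundamental weight. The vector and spinor weights of $D_n$ are $v$ and $s$, of norms 1 and $n/4$. Primes distinguish different factors.

A weight $x\in L^*$ has a \emph{character} $h\mapsto x\cdot h \bmod\Z$ on $H$, which is trivial exactly when $x\in M^*$. The character of a node is that of its fundamental weight. The support of $H$ consists of the nodes with non-trivial character.

We put $\ell=\ell_2(L)$, $\mu=\mu_2$ and $\nu=(r-\ell)/2$. The number $\nu$ is the largest number of disjoint edges in the diagram. Mutually orthogonal nodes span an isotropic subspace of $\Gamma_3/2\Gamma_3$, of dimension at most 11. So if $H$ has 2-rank $n$,
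\begin{equation}\label{indep}
\text{at most $11+n$ nodes are mutually orthogonal.}
\end{equation}

A non-zero element of $H$ has even norm and no representative of norm 2. This gives the following supports, which are classical for K3 surfaces (see e.g.\ \cite{NikK,Roulleau}).
\begin{itemize}
\item \emph{Order 2: $8A_1$.} The support is $wA_1$ and the norm is $w/2$, so $w=8$, $12$ or $16$. The last is in \eqref{kum}. If $w=12$, the subdiagram has fundamental group $\Z_2$, as any other element would produce a root. Modulo 2 it has $k=0$, so $\delta_2=12$, which is impossible.
\item \emph{Order 3: $6A_2$.} The support is $jA_2$ and the norm is $2j/3$, while $j=9$ is in \eqref{kum}.
\item \emph{Order 4: $4A_3+2A_1$.} The double has eight nodes, so the support is $4A_3+jA_1$, with norm $3+j/2$. The value $j=6$ is in \eqref{kum}.
\item \emph{Prime order $p\ge5$.} The support is $jA_{p-1}$ and the norm is at most $jp/4$. So $jp\ge16$, which forces $\nu\ge8$.
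\end{itemize}

\subsection{No prime is hard}

The weight $x=0$ is good everywhere by (T0) and (T2). This proves (a) and (b). For (c), let $H=0$ and $r=18$.

Suppose that $L$ has a factor $A_5$ or $E_6$, in which case we put $p=3$, or two factors $A_{p-1}$ with $p$ an odd prime. Then there is a weight of order $p$ and norm $2-2/p$. It is good at $p$ by (T1), and elsewhere by (T0) or (T2).

Otherwise two $p$-factors with $p$ odd are of type $A$ and have total rank at least 10, and at most one odd prime is critical. If 2 is critical then $\ell=2$, there is no $E_7$, and every short weight outside $L+2L^*$ is good at 2 by (T1).
\begin{itemize}
\item If an odd $p$ is critical, take $x=\omega+u$ with $\omega$ in a $p$-factor and $u$ in a different factor. When 2 is not critical, $u$ is the weight $\omega'$ of a second $p$-factor. When it is, $u$ is the weight $\omega'$ of an $A_{\rm odd}$ or $v$ of a $D_{\rm even}$. One of these exists, since $2D_5$ does not fit.
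\item If only 2 is critical, take $v$ of a $D_{\rm even}$, or $\omega$ of an $A_{\rm odd}$ plus $\omega'$ or $v$ of the other 2-factor, or $s$ of a $D_5$ or $D_7$. The only case left is $2D_9$, where $v$ gives the admissible lattice $D_9+D_{10}$.
\item If no prime is critical, any short weight with $x^2\ge1$ will do. It exists if $L$ has two factors of type $A$, or a factor other than $A_1,A_2,E_8$. This leaves only $2E_8+A_2$.
\end{itemize}

In Sections \ref{a:odd} and \ref{a:Hodd} we find a weight which is good everywhere, and which has $x^2\ge1$ when $H=0$. In the later sections $|H|$ is even, and it is enough to find one which is good at 2 and fair elsewhere.

\subsection{Only odd primes are hard}\label{a:odd}

By \eqref{len} and \eqref{hard}, a hard odd prime has $\ell_p(L)\ge3+2\mu_p$.

Let $p\ge5$ be hard. Five $p$-factors do not fit, so $H$ has no $p$-part. At least two of the $p$-factors are $A_{p-1}$, and $x=\omega+\omega'$ is good at $p$ and at all primes which are not hard. A second hard prime occurs only for $L=3A_4+3A_2$. There $H=0$, and we take $\omega(A_4)+\omega(A_2)$.

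Let 3 be hard. We claim that
\begin{equation}\label{u}
M^*\text{ contains a weight $u$ of order 3 and norm $4/3$, unless }L=A_2+2A_8\,.
\end{equation}
If $\mu_3=0$, the 3-part of $H$ is supported on factors $A_8$ and $A_{17}$. Any $A_5$, $E_6$ or $2A_2$ then gives $u$, and the only diagram with three 3-factors and none of these is $A_2+2A_8$.

If $\mu_3\ge1$ there are at least five 3-factors, so at most one is $A_8$ and the 3-part of $H$ is $\Z_3^{\mu_3}$. For $\mu_3=1,2$ there are at least $3,6$ factors $A_2$, but only $2,5$ characters up to sign. Two of the factors therefore give $u=\omega\pm\omega'$. Finally, $\mu_3\ge3$ would force $L=9A_2$.

The weight $u$ is good at 3 by (T1) with $y=u$, and at the primes which are not hard by (T0) or (T2). For $A_2+2A_8$ only 3 is critical. We take $\omega(A_2)$, adding $\omega(A_8)$ if $H=0$.

\subsection{The prime 2 is hard and $|H|$ is odd}\label{a:Hodd}

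We begin with some remarks valid whenever 2 is hard, for any $H$. By \eqref{len} and \eqref{hard},
\begin{equation}\label{h2}
r+\ell\ge22+2\mu\,,\qquad\ell\ge4+2\mu\,,\qquad\nu\le7-\mu\,.
\end{equation}
Hence $|H|$ has no prime divisor $p\ge5$, no prime $p\ge7$ is hard, and $L$ contains neither $2A_8$ nor $A_{17}$.

Call a short weight \emph{effective} if it passes (T1) at 2. Let $V=L^*/(L+2L^*)$, of dimension $\ell$, and let $\overline H\subset V$ be the image of $H$. The group $S_2$ has index at most 2 in the 2-torsion of $M^*/M$. Therefore
\begin{equation}\label{two}
\text{of two short weights independent in $V/\overline H$, at least one is effective.}
\end{equation}

\paragraph{The prime 5 is hard.} Then \eqref{hard} and \eqref{h2} give $L=3A_4+Y$, with $Y$ of rank 6 and $\ell\ge4$. No support fits, so $H=0$. The diagram $Y$ has a factor $D_4$ or three factors $A_1$, and so an effective weight $z$ of norm 1. We take $z+\omega(A_4)$.

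For the rest of this section $|H|$ is odd, so $\overline H=0$.

\paragraph{No odd prime is hard.} Call a weight \emph{standard} if its order is a power of 2 and its norm is $1$, $3/2$, $7/4$ or $15/8$. It lies in $M^*$ and is good at all odd primes by (T0) or (T2). By \eqref{two} we need two standard weights independent in $V$. The factors $A_5$, $D_4$, $D_6$, $D_7$ and $E_7$ have standard weights spanning their part of $V$, and every $D_{\rm even}$ has $v$.

Suppose there is a factor $D_n$ with $n\ge3$, chosen with $n\ge4$ if possible. Then $v+\omega$ is standard for every other factor $A_1$, $A_3$ or $A_7$. So is $\omega(A_1)+s(D_5)$ if these factors occur. The standard weights thus miss at most one direction for each 2-factor of rank at least 8, one for each $D_5$ if there is no $A_1$, and one for the chosen factor if it is $A_3$.

As $\ell\ge4$, we are done unless three directions are missed. This forces $L=3D_5+A_3$ or $2D_5+D_8$. No odd prime is then critical, and we apply \eqref{two} to the spinors of two $D_5$'s.

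Suppose there is no such $D_n$. If there are two factors $A_1$, then $z=\omega+\omega'$ is standard. One of the other 2-factors has rank at most 7, and gives a second standard weight, by itself or added to $z$. If there is at most one $A_1$, the 2-factors have ranks $(1,5,5,5)$ or $(1,5,5,7)$, and two of them are $A_5$.

\paragraph{The prime 3 is hard and $H\ne0$.} Here $\mu_3\ge1$, so there are at least five 3-factors. The number $j$ of them which are 2-factors is at most two, and these are $A_5$'s. For $j=0,1,2$ the remaining factors have rank at most $6,5,2$ and contribute at least $4,3,2$ to $\ell$.

Every factor other than $A_1$ has rank at least twice its contribution to $\ell$. So $L$ contains two $A_1$'s, or an $A_1$ and an $A_5$. Then $\omega(A_1)$ is effective, with $y=\omega+\omega'$ or $\omega+\omega_3$. We take $\omega(A_1)+u$ with $u$ as in \eqref{u}, which has $1-x^2/2=1/12$.

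\paragraph{The prime 3 is hard and $H=0$.} If there is no factor $A_2$, then $\ell\ge4$ forces
\begin{equation}\label{noA2}
L=3A_5+Y\quad\text{or}\quad L=2A_5+E_6+2A_1\,.
\end{equation}
Only 2 and 3 are critical. We take $\omega+\omega'$ on two $A_5$'s, which passes (T1) at 3. At 2 we use $y=\omega_3+w$, where $w$ is the weight of order 2 of the third $A_5$ or of an $A_1$.

If there is a factor $A_2$, note that the weights of norm at most $5/4$ span $V$, up to one direction for each 2-factor of type $D$ or $E$ and rank at least 6. There are at most two such factors. So \eqref{two} gives an effective $z$ of norm at most $5/4$, and we take $z+\omega(A_2)$. By \eqref{h2} another prime can be critical only for $L=2A_4+3A_2+4A_1$. There we choose $z=\omega+\omega'$ on two $A_1$'s and apply (T2) at 5.

\subsection{The prime 2 is hard and $|H|$ is divisible by 6}

The supports of elements of orders 2 and 3 overlap only in factors $A_{6j-1}$. Their union is $iA_5+(6-2i)A_2+(8-3i)A_1$, of rank $20-2i$. The value $i=1$ is in \eqref{kum}, so $i=2$ and at most two nodes remain.

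These nodes can be isolated, or turn $2A_5$ into $A_{11}$, $2A_2$ into $A_5$ or $E_6$, and $2A_1$ into $A_3$ or $D_4$. The case $\mu=0$ would need both $A_{11}$ and $A_3$, giving $\ell=2$. So $\ell\ge6$, which leaves $L=2A_5+2A_2+4A_1$ or $3A_5+3A_1$, with the 2-part of $H$ equal to $\Z_2$.

In both cases two 2-factors are disjoint from the support of this $\Z_2$, and one of them is an $A_1$. Its weight $\omega$ is effective, with $y$ the sum of the order 2 weights of the two factors. There are fewer than five 3-factors, so 3 is not hard and (T3) applies.

\subsection{The prime 2 is the only hard prime and $H$ is a 2-group}\label{a:two}

From now on $H$ is a non-trivial 2-group. The \emph{cost} of a factor is the number of its nodes outside the support of $H$. A factor is \emph{free} if it misses the support.

Unless $L$ has a factor $A_8$, (T3) shows that any effective weight will do. If it has one, the support has at most ten nodes, so $H=\Z_2$. The factors meeting the support then cost at most 2, so at least four of them are $A_1$'s. The weight $\omega+\omega'$ on two of them is effective and standard.

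It remains to find an effective weight, or to treat the few diagrams which have none.

\paragraph{Two special diagrams.} Let $L=4D_4+A_1$ or $4D_4+2A_1$, for which only (a) is claimed. By \eqref{hard}, $T=T_1(2)$ with $T_1$ unimodular and indefinite. The sum of the weights of the $A_1$'s is not in $M$, so $M^*$ contains vectors of non-integer norm and $T_1$ is odd. Hence $T_1$ has a vector of norm 1, and $T$ has a root.

\paragraph{$H$ has an element $g$ of order 4.} Let $P$ be the set of factors on which $g$ has order 4. They contain the $4A_3$ of its support.

We first determine $H$. An element of order 8 would require factors $2A_7+A_3$ or $A_{15}+A_3$, giving $\ell\le4$ and $\mu\ge1$. Two elements of order 4 with different doubles would require $L=6A_3$, with $\mu=2$. Both contradict \eqref{h2}, so $H=\langle g\rangle\times\Z_2^j$.

For $0\ne h\in\Z_2^j$, both $h$ and $h+2g$ have eight nodes. So $h$ has four nodes in $P$ and four outside. If $j\ge2$ we would find the subdiagram $4A_3+6A_1$, hence $j\le1$. If $j=1$, then $g$ and $g+h$ each have two nodes outside $P$, and the factors in $P$ are of type $A$.

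Suppose that $P$ has four factors. They are all $D_{\rm odd}$, and two of them are $A_3$'s whose weights $\omega,\omega'$ have the same character up to sign. Then $\omega\pm\omega'$ is effective, with $y=v+v''$ and $v''$ taken from a third factor.

Otherwise $P$ contains an $A_7$, $A_{11}$ or $A_{15}$, and the free factors have total rank at most 3. If two of them are $A_1$'s we use \eqref{two}. So assume that they contribute at most 1 to $\ell$. Let $z$ be the part of $g$ outside $P$.
\begin{itemize}
\item If $j=1$, then $P=2A_7$ or $2A_3+A_7$. There is an $A_1$ factor in the support of $h$, and $\mu=2$. So $\ell\ge8$ and $L=2A_3+A_7+5A_1$. We apply \eqref{two} to $z$ and the weight of the free $A_1$.
\item If $j=0$ and $\mu=1$, then $\ell\ge6$. This forces $P=2A_3+A_7$, a free 2-factor of type $A$, and $z\ne0$ in $V$. We apply \eqref{two} to $z$ and the free $\omega$.
\item If $j=0$ and $\mu=0$, then $P=2A_7$ or $A_{15}$, and $z$ lies in one $D_{\rm odd}$. Now $\ell\ge4$ forces $L=2A_7+A_3+A_1$. We apply \eqref{two} to $\omega(A_1)$ and $\omega\pm\omega'$ on the $A_7$'s.
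\end{itemize}

\paragraph{Preliminaries for $H=\Z_2^n$.} Every non-zero element has eight nodes. By Fourier inversion each non-trivial character is then carried by $2^{4-n}$ nodes. So $n\le4$, and the total cost is at most $2+2^{4-n}$.

A factor which is not free is \emph{pure} if its nodes in the support all have the same character. The possibilities are
\begin{equation}
\begin{array}{c|cccc}
\text{pure factor}&A_{2j-1}&D_j\ (\text{class }v)&D_{2j}\ (\text{class }s)&E_7\\\hline
\text{nodes in the support}&j&2&j&3\\
\text{cost}&j-1&j-2&j&4
\end{array}
\end{equation}
Otherwise it is a \emph{mixed} $D_{2k}$, of cost $k-1$. This has three characters with trivial product, carried by $1$, $1$ and $k-1$ nodes. The last is the character of $v$, which we call the tail. Every non-zero element of $\overline H$ is non-zero on each mixed factor when $n=2$.

A \emph{pair} is either two $A_1$'s with the same character or a pure $A_3$. Half the sum of its two end nodes is a weight $z\in S_2$ of norm 1. We use two patterns repeatedly.
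\begin{itemize}
\item[(P1)] Let $\omega$ be an end weight of a pair. If $u$ has norm at most 1, lies in the other factors, and has the same character as $\omega$, then $\omega+u$ is effective, with $y=z$.
\item[(P2)] Let a mixed $D_4$ have weights $u_\sigma,u_\tau$ of norm 1 with characters $\sigma\ne\tau$. Suppose that an $A_1$ has character $\sigma$, and a third factor has a weight $u'$ of order 2, norm 1 and character $\tau$. Then $\omega+u_\sigma$ is effective, with $y=u_\tau+u'$.
\end{itemize}

\paragraph{$n=1$, with a pure factor of type $A$.} Let $\omega_0$ be its end weight, choosing an $A_1$ if possible. A weight of another factor with norm less than $2-\omega_0^2$ gives a short weight, by itself or added to $\omega_0$. So the short weights span a subspace of $V$ of codimension at most $1+\lambda$. Here $\lambda$ counts the factors $E_7$ and $D_j$ with $j\ge6$, and also the $D_5$'s if $\omega_0$ is not in an $A_1$. By \eqref{h2} and \eqref{two} we are done if $\lambda\le\mu+1$.

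If $\lambda\ge3$, then $L=A_3+3D_5$ with all factors pure, and no odd prime is critical. Take $x=v(A_3)$, so that $M[x]$ has diagram $D_4+3D_5$. Modulo 2 its subdiagram $A_2+3A_4$ is $U^7$, having determinant $375\equiv-1 \bmod 8$. The generator of $H$ adds an eighth hyperbolic plane, as noted after \eqref{len}. So $\delta_2=11$ and $x$ is good.

If $\mu=0$ and $\lambda=2$, the pure factors are of type $A_{4j-1}$ or $D_{\rm odd}$. Counting ranks shows that the two factors counted by $\lambda$ are pure. The other four nodes of the support lie in $2A_3$, where (P1) applies, or in an $A_7$. In the latter case the pure part is $2D_5+A_7$, and $v$ is effective, with $y=s+s'+\omega_2$ of norm 4.

\paragraph{$n=1$, with no pure factor of type $A$.} Each pure factor now has cost at least equal to its number of nodes in the support. So the pure factors have total rank at least 16. As $4D_5$ does not fit, $\mu=1$ and $\ell\ge6$.

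If there are two free $A_1$'s we use \eqref{two}. Otherwise the pure factors contribute at least 5 to $\ell$, so there are at least three of them. The total excess of cost over nodes is at most 2. Factors of excess 1 are $D_5$ and $E_7$, which contribute only 1 to $\ell$. It follows that two pure factors have excess zero, and one of these is $D_4$ or $D_6$.

Both have a weight of order 2 and norm 1 with non-trivial character. Let $y$ be the sum of these. The $D_4$ or $D_6$ has a non-zero class with trivial character and norm at most $3/2$. Its product with $y$ is $1/2$ modulo $\Z$, so it is effective.

\paragraph{$n=2$.} There are three characters with four nodes each, and the total cost is at most 6. Let $j$ be the number of mixed factors. If $j\ge1$, then $\mu=2$ and $\ell\ge8$.
\begin{itemize}
\item $j=0$. Some character has cost at most 2. Its factors are $4A_1$, $2A_1+A_3$, $2A_3$, $2A_1+D_4$ or $A_1+A_5$, and (P1) covers all but the last. If only the last occurs, then $L=3A_1+3A_5$ with $\mu=2$, against \eqref{h2}.
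\item $j=1$, with mixed factor $D_{2k}$. A character with three nodes in pure factors is covered by (P1) if these are $3A_1$ or $A_1+A_3$, and otherwise costs at least 2. There are three such characters for $k=2$ and two for $k\ge3$. If (P1) covers none, the bound on the cost forces $k=3$ with a pair $2A_1$ in the tail character. Then (P1) applies with $u=v$.
\item $j=2$, with mixed factors $D_4$ and $D_{2k}$. A character with two nodes in pure factors either has a pair or costs at least 2. There are three such characters for $k=2$ and two for $k\ge3$. So one has a pair, and (P1) applies with $u$ in the $D_4$.
\item $j=2$, with both of rank at least 6. The other factors have total rank at most 6 and contribute at least 4 to $\ell$. They contain $4A_1$ or $3A_1+A_3$, or they are $2A_1+D_4$. In the first two cases the characters of the four end weights satisfy two independent relations of length at most 3. These give two short weights for \eqref{two}.

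In the last case the $D_4$ has a weight $x$ of norm 1 and trivial character. Let $u$ represent another of its non-zero classes. There is a relation among the characters of $u,\omega,\omega'$. If it has length at most 2, it gives a second weight for \eqref{two}. Otherwise $x$ is effective, with $y=u+\omega+\omega'$.
\item $j=3$. Then $L$ consists of $iD_6+(3-i)(D_4+A_1)$ and free factors, and $\ell\ge8$ gives $i\le2$. No $A_1$ has the tail character of a $D_6$, so (P2) applies.
\item $j=4$. By \eqref{h2}, $L$ is one of the two special diagrams or $4D_4+A_2$. In the latter the subdiagram $5A_2$ is $U^4\oplus W$ modulo 2, with $\dim W=2$. The group $H$ adds two hyperbolic planes, and $Q$ vanishes on the radical. So $\delta_2=12$, which is impossible.
\end{itemize}

\paragraph{$n=3$.} The support has 14 nodes. By \eqref{indep} the only factors are $A_1$, pure $A_3$, and mixed $D_4$ or $D_6$, with total cost at most 4. The characters are the points of the Fano plane, with two nodes each. Each mixed factor defines a line, and a point on none of these lines carries a pair.

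If two distinct points carry $A_1$'s and the third point of their line carries a pair, (P1) applies with $u=\omega+\omega'$. We arrange this in the first three cases below.
\begin{itemize}
\item $j=0$. At least three points carry $2A_1$, and we take two of them.
\item $j=1$. We take a point on the line which carries an $A_1$, and a point off it which carries $2A_1$.
\item $j=2$, with distinct lines. On each line we take a point, other than the common one, which carries an $A_1$.
\item $j=2$, with equal lines. Both factors are $D_4$, and two points off the line carry $2A_1$. The weight $z$ of the first pair is effective. Here $y=\omega+\omega'+u$, with one $A_1$ from each pair and $u$ the weight of a $D_4$ which cancels their characters.
\item $j=3$. The lines are distinct and two of them come from $D_4$'s. These meet in a point $\tau$. The first has a point $\sigma$ lying on no other line, which carries an $A_1$. So (P2) applies.
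\item $j=4$. Then $L=4D_4+2A_1$ is special.
\end{itemize}

\paragraph{$n=4$.} By \eqref{indep} the factors are $A_1$'s and at most three mixed $D_4$'s. The latter define disjoint lines in $\mathbb P^3(\F_2)$. Any such set extends to five disjoint lines. For three lines, write them as the two summands and the diagonal of $\F_2^2\oplus\F_2^2$, and add the graphs of the two matrices of order 3.

So there are two disjoint lines whose points all carry $A_1$'s. They give two short weights of norm $3/2$. These and their sum involve 3, 3 and 6 nodes, so they are not in $H$, and \eqref{two} applies.

\subsection{The primes 2 and 3 are hard and $H$ is a 2-group}

The primes $p\ge5$ are covered by (T0) and (T3). We need an effective weight which passes (T1) at 3.

If there is no factor $A_2$, then $L$ is as in \eqref{noA2}. An element of order 2 must involve two $A_5$'s and two $A_1$'s. So $\mu\ge1$, and \eqref{h2} gives $L=3A_5+3A_1$ and $H=\Z_2$. We take $\omega+\omega'$ on the pure $A_5$'s, with $y=\omega_3+\omega(A_1)$ for a pure $A_1$.

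If there is a factor $A_2$, we may add its weight $\omega$ to any effective weight of norm less than $4/3$. Each 3-factor costs at least 2, so the support has at most 12 nodes and $H=\Z_2$ or $\Z_2^2$.

For $H=\Z_2^2$ the three 3-factors use up the cost. They are $A_2$'s or pure $A_5$'s, and all other factors are $A_1$'s. At most two are $A_5$'s, so some character is carried by $4A_1$. Then (P1) gives a weight of norm 1.

For $H=\Z_2$ there are three cases.
\begin{itemize}
\item \emph{No 3-factor is pure.} The pure factors then cost at most 4. Nodes minus cost equals 1 for type $A$ and is at most 0 otherwise, so at least four are of type $A$. They include $3A_1$ or $A_1+A_3$, where (P1) gives norm at most $5/4$, or they are $4A_3$. In the last case $v$ is effective, with $y$ the sum of the four end weights.
\item \emph{Some 3-factor is pure, and there is a pair.} We apply (P1) with $u$ the end weight of this 3-factor. The result already passes (T1) at 3.
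\item \emph{Some 3-factor is pure, and there is no pair.} A pure $A_{11}$ would give $\nu\ge8$. So there is a pure $A_5$, whence $\mu=1$, $\ell\ge6$ and $\nu\le6$. A pure factor has at most one more node in the support than its contribution to $\nu$.

With one pure $A_5$, the other five nodes lie in factors contributing at most 2 to $\nu$, which must be $A_1+2D_4$. The norm 1 weight with trivial character in one $D_4$ is effective. Here $y$ is the sum of two norm 1 weights with non-trivial character, one from each $D_4$. With two pure $A_5$'s we get $L=2A_5+D_4+A_2+2A_1$, and the weight of a free $A_1$ is effective.
\end{itemize}
This exhausts the cases and proves Proposition \ref{p:short}.

\end{document}
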